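\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\mathcal G_\Lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Sign-changing solutions without the (AR) condition]
{Existence and multiplicity of sign-changing solutions for superlinear Dirichlet problems without the Ambrosetti--Rabinowitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sign-changing solutions of the Dirichlet problem
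$$
-\Delta u=f(x,u)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
$$
where $\Om\subset\R^N$ is a bounded $C^2$ domain and $f$ is superlinear and subcritical. We impose neither the Ambrosetti--Rabinowitz condition nor any sign condition on $tf-2F$. A one-sided bound on $\partial_tf$, which holds for every nondecreasing nonlinearity, is enough. Combining a perturbation argument with invariant sets of a descending flow, we find a sign-changing solution when $\partial_tf(x,0)<\lambda_2$, and infinitely many when $f$ is odd. In particular, every continuous, odd, nondecreasing, superlinear and subcritical $f=f(t)$ yields infinitely many sign-changing solutions, although the Cerami condition may fail at every level. Compactness comes from a new estimate: {\it the energy and the Morse index of a solution control its $H^1_0$ norm}.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

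\subsection{Superlinear Dirichlet problems}
Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$, and consider
\begin{equation}\label{P}
-\Delta u=f(x,u)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om.
\end{equation}
Unless stated otherwise, $f\in C^1(\overline\Om\times\R)$ and $f(x,0)=0$. We work in $E=H^1_0(\Om)$, with $\langle u,v\rangle=\int_\Om\nabla u\cdot\nabla v$ and the corresponding norm $\|\cdot\|$. The energy functional is
$$
I(u)=\frac12\|u\|^2-\int_\Om F(x,u),\qquad F(x,t)=\int_0^tf(x,s)\,ds.
$$
Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$. Put $2^*=\frac{2N}{N-2}$ if $N\ge3$, and let $2^*$ be any fixed number larger than $2$ if $N=2$. The problem is called subcritical and superlinear if, uniformly in $x$,
\begin{itemize}
\item[$(f_1)$] $f(x,t)/|t|^{2^*-1}\to0$ as $|t|\to\infty$;
\item[$(f_2)$] $f(x,t)/t\to+\infty$ as $|t|\to\infty$.
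\end{itemize}
These assumptions give $I$ the geometry that minimax methods require. They do not make Palais--Smale sequences bounded. For that purpose Ambrosetti and Rabinowitz \cite{AR} assumed that
\begin{equation}\tag{AR}
tf(x,t)\ge\theta F(x,t)>0\quad\text{for some $\theta>2$ and all large }|t|,
\end{equation}
and they obtained infinitely many solutions when $f$ is odd.

\subsection{Motivation}
The theory of sign-changing solutions was built on (AR) as well. Wang \cite{W} found a third nontrivial solution besides the positive and the negative one. Bartsch and Wang \cite{BW} found a sign-changing solution when $f'(0)<\lambda_2$. For odd $f$, infinitely many sign-changing solutions were obtained by Bartsch \cite{B} and by Li and Wang \cite{LiW}. For the underlying method of invariant sets, see Liu and Sun \cite{LS}. In this theory (AR) is usually accompanied by the assumption
\begin{equation}\label{mono}
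f_t:=\partial_tf\quad\text{is bounded from below},
\end{equation}
whose role is to make the gradient flow preserve order.

Much work has gone into weakening (AR). Costa and Magalh\~aes \cite{CM} ask $tf-2F$ to grow like a power. Jeanjean \cite{J} uses a quasi-monotonicity of $tf-2F$. Liu and Wang \cite{LW} obtain sign-changing solutions when $f/|t|$ is increasing. Other lower bounds on $tf-2F$ appear in \cite{H,YT}. Each of these is a substitute for (AR) that forces $tf-2F$ to be essentially nonnegative. Without a substitute, the monotonicity trick solves $-\Delta u=\lambda f(x,u)$ for almost every $\lambda$ \cite{J,SZ}, which gives no information at a prescribed $\lambda$. Truncation and blow-up arguments \cite{FY,H} avoid the Palais--Smale condition, but they need $f$ to behave like a power so that a Liouville theorem applies. The a priori estimates of de Figueiredo, Lions and Nussbaum \cite{FLN} rely on the positivity of the solution. As far as we know, the following question has remained open, even for increasing $f=f(t)$:
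\begin{center}
{\it Do the existence and multiplicity theorems for sign-changing solutions\\ remain true when {\rm(AR)} is replaced by $(f_2)$?}
\end{center}

\subsection{Main results}
We answer this question affirmatively. We also weaken \eqref{mono} to the first of the following two conditions. The second one is void when $f$ does not depend on $x$.
\begin{itemize}
\item[$(f_3)$] There is a nonnegative $\psi\in C^1(\R)$ with bounded derivative such that
$$\partial_t\big(\psi(t)f(x,t)\big)\ge|f(x,t)|\quad\text{for all $x$ and all large }|t|.$$
\item[$(f_4)$] $|\nabla_xf(x,t)|\le C|f(x,t)|$ for all $x$ and all large $|t|$.
\end{itemize}

\begin{theorem}[Existence]\label{T1}
Assume $(f_1)$--$(f_4)$ and $f_t(x,0)<\lambda_2$ on $\overline\Om$. Then \eqref{P} has a sign-changing solution with positive energy and Morse index at most $2$.
\end{theorem}

\begin{remark}
Given $(f_2)$, condition $(f_3)$ holds in each of the following cases.
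\begin{itemize}
\item[(a)] For some $\mu>0$, $f/|t|^{\mu-1}$ is nondecreasing in $t$ near $\pm\infty$. Take $\psi=|t|/\mu$ for large $|t|$. The monotonicity in \cite{LW} corresponds to $\mu=2$.
\item[(b)] Condition \eqref{mono} holds. This implies (a) with $\mu=1/2$.
\item[(c)] $f=f(t)$ and $Ff'/f^2$ is bounded near $\pm\infty$. Take $\psi=F/|f|$ for large $|t|$.
\end{itemize}
Case (c) contains every $f$ with $c|t|^p\le tf\le C|t|^p$ and $|f'|\le C|t|^{p-2}$ at infinity. An example is $f(t)=|t|^{p-2}t\,[2+\sin(a\log(1+t^2))]$. For $2<p<4$ and large $a$, it satisfies $\liminf_{t\to\infty}(tf-2F)/t^p<0$.

Condition $(f_3)$ is not a consequence of (AR), and we do not know whether it can be dropped from Theorems \ref{T1} and \ref{T3}.
\end{remark}

\begin{remark}
Our strategy is taken from Liu, Ouyang and Zhang \cite{LOZ}, who treat a gauged Schr\"odinger equation in $\R^2$ for which (AR) fails; see also \cite{LWZ}. They perturb the functional until the Palais--Smale condition holds, find sign-changing critical points by invariant sets, and bound these points through the Pohozaev identity. Two obstacles arise for \eqref{P}.
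\begin{itemize}
\item[(1)] The domain cannot be dilated. For $f=f(t)$ the Pohozaev identity reads
$$NI(u)=\|u\|^2-\frac12\int_{\partial\Om}|\nabla u|^2\,x\cdot\nu,$$
and the boundary term has the wrong sign even in a ball. We therefore construct approximate solutions of bounded Morse index. If their norms diverge, the energy concentrates locally at finitely many points, and we apply the identity around each of them. The boundary layer is handled by a second vector field and Hardy's inequality.
\item[(2)] To prove this concentration one needs compactness in $H^1_{\rm loc}$ for stable solutions. For $f\ge0$ this is due to Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. For general sign-changing $f$, interior H\"older estimates in dimensions $N\le 9$ were recently proved in \cite{HZZ}, but compactness is false, as the stable layers $\eps^{1/2}\tanh(x_1/\eps)$ show. We recover it under $(f_3)$ by pairing $|\nabla u|$ with $\psi(u)$ in the second variation (Lemma \ref{stable}).
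\end{itemize}
\end{remark}

The estimate behind Theorem \ref{T1} requires no upper bound on the growth of $f$.

\begin{theorem}[A priori estimate]\label{T2}
Assume $(f_2)$--$(f_4)$. For every $k\in\mathbb N$ there is $C>0$ such that each solution $u\in E\cap L^\infty(\Om)$ of \eqref{P} with Morse index at most $k$ satisfies
$$I(u)\ge C^{-1}\|u\|^2-C.$$
\end{theorem}

Bounds in terms of the Morse index go back to Bahri and Lions \cite{BL}, for nonlinearities asymptotic to a power. The work closest to our proof is that of Figalli and Zhang \cite{FZ}. They combine stability away from finitely many points, the estimates of \cite{CFRS} and the Pohozaev identity to bound positive solutions of supercritical problems in convex domains. For planar Gross--Pitaevskii travelling waves, a bound by the action and the index was proved in \cite{GLQW}.

Our final theorem concerns odd nonlinearities and places no restriction on $f_t(x,0)$.

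\begin{theorem}[Multiplicity]\label{T3}
Assume $(f_1)$--$(f_4)$ and let $f$ be odd in $t$. Then \eqref{P} has a sequence of sign-changing solutions whose energies tend to $+\infty$. The same holds for every continuous, odd and nondecreasing $f=f(t)$ satisfying $(f_1)$ and $(f_2)$.
\end{theorem}

These results cannot be obtained by verifying the Palais--Smale or the Cerami condition. Proposition \ref{ex} exhibits a smooth, odd and increasing $f$, covered by all three theorems, for which both conditions fail at every level.

Section 2 fixes the setting and states a uniform version of Theorem \ref{T2}. Section 3 derives Theorem \ref{T1} from it. The estimate itself is proved in Section 4, independently of Section 3. Section 5 contains the proof of Theorem \ref{T3} and the example.

\section{Preliminaries and Functional Setting}

We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$, $B_r=B_r(0)$, $d(x)=\operatorname{dist}(x,\partial\Om)$ and $a^-=\max\{-a,0\}$. An exponent $q\in(2,2^*)$ is fixed throughout.

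Let $D\subset\R^N$ be bounded and open, $g\in C^1(\overline D\times\R)$ and $G(x,t)=\int_0^tg(x,s)\,ds$. A {\it solution in $D$} is a weak solution $u\in H^1(D)\cap L^\infty(D)$ of $-\Delta u=g(x,u)$. It belongs to $W^{3,s}_{\rm loc}(D)$ for all $s<\infty$, hence to $C^2(D)$. If $D=\Om$ and $u\in E$, then also $u\in W^{2,s}(\Om)$. Set
$$
e(u)=\frac12|\nabla u|^2-G(x,u),\qquad Q(\xi,\zeta)=\int_D\big(\nabla\xi\cdot\nabla\zeta-g_t(x,u)\xi\zeta\big),
$$
and $Q(\xi)=Q(\xi,\xi)$. The {\it Morse index} of $u$ in an open set $B\subset D$ is the largest dimension of a subspace of $H^1_0(B)$ on which $Q$ is negative definite. If it is zero, $u$ is {\it stable} in $B$.

\begin{definition}
Let $\Lambda\ge1$. We write $g\in\G(D)$ if $g\in C^1(\overline D\times\R)$ and there is $\psi\in C^1(\R)$, with $\psi\ge0$, $\psi(0)=0$ and $|\psi'|\le\Lambda$, such that on $D\times\R$
\begin{equation}\label{class}
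\partial_t(\psi g)\ge|g|-\Lambda,\qquad tg\ge-\Lambda|t|,\qquad|\nabla_xg|\le\Lambda(1+|g|).
\end{equation}
\end{definition}

In $(f_3)$ we may assume $\psi(0)=0$. Thus $(f_2)$--$(f_4)$ imply $f\in\G(\Om)$ for some $\Lambda$.

\begin{lemma}\label{basic}
Let $g\in\G(D)$ and let $u$ be a solution in $D$. With $C=C(\Lambda)$, the following hold.
\begin{itemize}
\item[(i)] $|G|+|\nabla_xG|+(\psi^2g_t)^-\le C(tg+3\Lambda|t|)$ on $D\times\R$.
\item[(ii)] For $\eta\in C^\infty_c(D)$,
$$\int\big(|G|+|\nabla_xG|+(\psi^2g_t)^-\big)(x,u)\,\eta^2\le C\int\big(|\nabla u|^2\eta^2+u^2|\nabla\eta|^2+|u|\eta^2\big).$$
\item[(iii)] Let $B_{2r}(x_0)\subset D$, $r\le1$ and $a\ge r^2$. Then $\tilde g(y,t)=r^2a^{-1}g(x_0+ry,at)$ belongs to $\G(B_2)$. The function $\tilde u(y)=u(x_0+ry)/a$ is a solution for $\tilde g$ in $B_2$, and its Morse index equals that of $u$ in $B_{2r}(x_0)$.
\end{itemize}
\end{lemma}

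\begin{proof}
(i) We have $\psi(t)\le\Lambda|t|$, so integrating the first inequality of \eqref{class} gives
$$\Big|\int_0^t|g(x,s)|\,ds\Big|\le\Lambda(|tg|+|t|).$$
Hence $|G|+|\nabla_xG|\le C(|tg|+|t|)$. Moreover,
$$-\psi^2g_t=\psi\psi'g-\psi\,\partial_t(\psi g)\le\Lambda^2(|tg|+|t|).$$
Finally, $|tg|\le tg+2\Lambda|t|$.

(ii) Test the equation with $u\eta^2$ and use (i).

(iii) With $\tilde\psi(t)=\psi(at)/a$, the inequalities \eqref{class} for $\tilde g$ follow from $r\le1$ and $r^2/a\le1$. The rest is a change of variables.
\end{proof}

We shall use the Pohozaev identity in local form, and a version of Hardy's inequality that involves only the normal derivative.

\begin{lemma}\label{poho}
If $u$ is a solution in $D$ and $Y\in C^1_c(D,\R^N)$, then
$$\int_D\big(e(u)\dv Y-\nabla u\cdot DY\,\nabla u\big)=\int_DY\cdot\nabla_xG(x,u).$$
If $D=\Om$ and $u\in E$, this holds for every $Y\in C^1(\overline\Om,\R^N)$ that vanishes on $\partial\Om$.
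\end{lemma}

\begin{proof}
Multiply the equation by $Y\cdot\nabla u$ and integrate by parts.
\end{proof}

\begin{lemma}\label{hardy}
There are $\delta_0,C>0$, depending only on $\Om$, such that $d$ is $C^2$ on $\overline\Om\cap\{d\le\delta_0\}$ and
$$\int_\Om\frac{u^2}{d^2}\le C\int_{\{d<\delta\}}(\nabla u\cdot\nabla d)^2+\delta^{-2}\|u\|_2^2\qquad\text{for }u\in E,\ 0<\delta\le\delta_0.$$
\end{lemma}

\begin{proof}
Choose $\delta_0$ so that the normal coordinates on $\{d\le\delta_0\}$ have Jacobian between $1/2$ and $2$. On each normal segment apply the inequality $\int_0^\delta v^2s^{-2}ds\le4\int_0^\delta|v'|^2ds$, valid when $v(0)=0$. On $\{d\ge\delta\}$ use $d^{-2}\le\delta^{-2}$.
\end{proof}

The next proposition contains Theorem \ref{T2}. Its proof is given in Section 4.

\begin{proposition}\label{main}
Let $g\in\G(\Om)$ satisfy $tg(x,t)\ge Kt^2-C_K$ for every $K>0$. Let $u\in E$ be a solution in $\Om$ with Morse index at most $k$. Then
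$$\int_\Om e(u)\ge C^{-1}\|u\|^2-C,$$
where $C>0$ depends only on $\Om$, $\Lambda$, $k$ and the numbers $C_K$.
\end{proposition}

We also recall the Sard--Smale theorem \cite{S}: the critical values of a $C^1$ Fredholm map of index at most $0$ between second countable Banach manifolds form a meagre set. If the index is negative, the whole image is therefore meagre.

\section{Proof of Theorem \ref{T1}}

\subsection{The perturbed problem}
Assume $(f_1)$--$(f_4)$. Fix $t_0\ge1$ such that $f/t\ge1$ and the inequalities in $(f_3)$, $(f_4)$ hold for $|t|\ge t_0$. For each integer $n>t_0$ choose $\eps_n\in(0,1]$ with $\eps_n|f_t|\le1$ on $\overline\Om\times[-n-1,n+1]$. Choose an odd $\tau_n\in C^1(\R)$ with
$$0\le\tau_n'\le1,\qquad\tau_n(t)=t\ \text{ on }[0,n],\qquad\tau_n'=0\ \text{ on }[n+\eps_n,\infty).$$
Put $p_n(t)=(|t|-n-1)_+^{q-1}\sgn t$ and $\hat g_n(x,t)=f(x,\tau_n(t))+p_n(t)$. The perturbed problem is
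\begin{equation}\label{Pn}
-\Delta u=g_n(x,u):=\hat g_n(x,u)+V_n(x)u,\qquad u\in E,
\end{equation}
where $\|V_n\|_{C^1(\overline\Om)}\le1/n$. We denote by $G_n$ the primitive of $g_n$ and by $I_n$ the functional of \eqref{Pn}.

For fixed $n$, the derivative $\partial_tg_n$ is bounded below and is $O(|t|^{q-2})$ at infinity, and $g_n/(|t|^{q-2}t)\to1$ as $|t|\to\infty$. Hence $I_n\in C^2(E)$, (AR) holds, and $I_n$ satisfies the Palais--Smale condition. Its critical points lie in $C^1(\overline\Om)$. The potential $V_n$ is there to make them nondegenerate.

\begin{lemma}\label{generic}
One can choose $V_n$ so that every nonzero critical point of $I_n$ is nondegenerate.
\end{lemma}

\begin{proof}
Consider the $C^1$ map
$$\mathcal F:(E\setminus\{0\})\times C^1(\overline\Om)\to E^*,\qquad\mathcal F(u,V)=-\Delta u-\hat g_n(x,u)-Vu.$$
Its partial derivative in $u$ is Fredholm of index $0$. Suppose $\mathcal F(u,V)=0$ and $\xi\in E$ annihilates the range of $D\mathcal F(u,V)$. Then $-\Delta\xi=(\partial_t\hat g_n(x,u)+V)\xi$ and $u\xi\equiv0$. So $\xi$ vanishes on the nonempty open set $\{u\ne0\}$, and $\xi=0$ by unique continuation. Thus $D\mathcal F(u,V)$ is onto.

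It follows that $\mathcal F^{-1}(0)$ is a $C^1$ manifold whose projection to $C^1(\overline\Om)$ is Fredholm of index $0$. By the Sard--Smale theorem the projection has arbitrarily small regular values. Any regular value has the required property.
\end{proof}

From now on $V_n$ is chosen in this way.

\begin{lemma}\label{unif}
The following hold with constants independent of $n$.
\begin{itemize}
\item[(i)] For every $\eps>0$, $|g_n(x,t)|\le\eps|t|^{2^*-1}+C_\eps$.
\item[(ii)] For every $K>0$, $tg_n(x,t)\ge Kt^2-C_K$ and $G_n(x,t)\ge Kt^2-C_K$.
\item[(iii)] $g_n\in\G(\Om)$ for some $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from $(f_1)$, $|\tau_n(t)|\le|t|$ and $q<2^*$.

(ii) For $|t|\ge t_0$, neither term of $\hat g_n$ has sign opposite to $t$. If $|t|\le4n$, then $|\tau_n(t)|\ge|t|/4$. If $|t|\ge4n$, then $|p_n(t)|\ge(|t|/2)^{q-1}$. By $(f_2)$, $g_n/t\to+\infty$ as $|t|\to\infty$, uniformly in $x$ and $n$. Together with (i), this gives (ii).

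(iii) Set $\psi_n(t)=\psi(\tau_n(t))+|t-\tau_n(t)|$. This is a nonnegative $C^1$ function that vanishes at $0$, and $\psi_n'$ is bounded uniformly in $n$. Where $\tau_n'\ne0$ we have $|t-\tau_n|\le\eps_n$. So for $|t|\ge t_0$, with $f$ and $f_t$ evaluated at $(x,\tau_n(t))$,
$$\partial_t\big(\psi_nf(x,\tau_n)\big)\ge\tau_n'|f|+(1-\tau_n')|f|-|t-\tau_n|\,\tau_n'|f_t|\ge|f|-1.$$
Where $p_n\ne0$ we have $\psi_n'=\sgn t$, so $(\psi_np_n)'\ge|p_n|$. Hence $\partial_t(\psi_n\hat g_n)\ge|\hat g_n|-C$ on $\Om\times\R$. By the uniform superlinearity,
$$\partial_t(\psi_ng_n)\ge|g_n|-C(1+|t|)\ge\tfrac12|g_n|-C'.$$
The first inequality of \eqref{class} therefore holds with $2\psi_n$. The other two follow from $(f_4)$, (i) and (ii).
\end{proof}

\subsection{Invariant Subsets of Descending Flows}
In this subsection $n$ is fixed. Let $X=\{u\in C^1(\overline\Om):u=0\text{ on }\partial\Om\}$, and define
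$$P^\pm=\{u\in X:\pm u\ge0\},\qquad W=\operatorname{int}_XP^+\cup\operatorname{int}_XP^-.$$
Take $L>0$ with $\partial_tg_n\ge-L$ and set
$$T(u)=(-\Delta+L)^{-1}\big(g_n(x,u)+Lu\big).$$
Then $T\in C^1(E,E)$, and $u-T(u)$ is the gradient of $I_n$ for the equivalent norm $\|u\|_L^2=\|u\|^2+L\|u\|_2^2$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Let $\vp^t$ be the flow in $E$ of the vector field $\chi(I_n(u))(T(u)-u)$.

\begin{lemma}\label{flow}
\begin{itemize}
\item[(i)] For all $t\ge0$, $\vp^t$ is a $C^1$ diffeomorphism of $E$ onto an open set. It fixes every point with $I_n\le-1$, and it is odd if $f$ is odd. Along the flow $I_n$ does not increase.
\item[(ii)] The map $(t,u)\mapsto\vp^t(u)$ is continuous from $[0,\infty)\times X$ to $X$. The sets $P^+$, $P^-$ and $W$ are positively invariant.
\item[(iii)] If $u\in X$ and $\inf_{t\ge0}I_n(\vp^t(u))>0$, then $\vp^t(u)$ converges in $X$ to a critical point of $I_n$ as $t\to\infty$.
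\end{itemize}
\end{lemma}

\begin{proof}
(i) Along an orbit, $\|\partial_t\vp^t(u)\|_L^2\le-\partial_tI_n(\vp^t(u))$ and $I_n(\vp^t(u))\ge\min\{I_n(u),-1\}$. So the orbit has finite length on bounded time intervals and exists for all $t\ge0$. The other claims are immediate, since the field is $C^1$.

(ii) We use the standard bootstrap, as in \cite{LS}. Since $q<2^*$, elliptic regularity gives a finite chain of Banach spaces $E=X_0\supset X_1\supset\dots\supset X_l=X$, with intermediate spaces of the form $E\cap L^r(\Om)$, such that $T:X_i\to X_{i+1}$ is continuous. With $s(t)=\int_0^t\chi(I_n(\vp^r(u)))\,dr$,
\begin{equation}\label{duh}
\vp^t(u)=e^{-s(t)}u+\int_0^te^{s(r)-s(t)}s'(r)\,T(\vp^r(u))\,dr.
\end{equation}
By induction on $i$, the flow is continuous from $[0,\infty)\times X$ to each $X_i$.

By the maximum principle, $T$ maps the closed convex cone $\{u\in E:u\ge0\}$ into itself. At each point of this cone the field therefore points towards a point of the cone, so the cone is positively invariant. Then \eqref{duh} gives $\vp^t(u)\ge e^{-s(t)}u$ for $u\in P^+$, so $\operatorname{int}_XP^+$ is invariant too. The same argument applies to $P^-$.

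(iii) By the Palais--Smale condition, $\vp^{t_j}(u)\to z$ in $E$ for some $t_j\to\infty$ and some critical point $z$ with $I_n(z)>0$. By Lemma \ref{generic}, the gradient is bounded away from zero on every small annulus centred at $z$. Each crossing of such an annulus lowers $I_n$ by a fixed amount, so $\vp^t(u)\to z$ in $E$. Now \eqref{duh}, with $s(t)=t$, gives convergence in $X_1,\dots,X_l$ in turn.
\end{proof}

For $v=(v_1,\dots,v_k)\in X^k$ and $y\in\R^k$, write $\gamma_v(y)=\sum_jy_jv_j$. The Morse index bound comes from general position.

\begin{lemma}\label{position}
There is a dense set $\mathcal V_k\subset X^k$ with the following property. If $v\in\mathcal V_k$, $y\in\R^k$, and $\vp^t(\gamma_v(y))$ converges to a critical point $z$ with $I_n(z)>0$, then $z$ has Morse index at most $k$.
\end{lemma}

\begin{proof}
Nonzero critical points are isolated, so there are countably many. Let $z$ be one with $I_n(z)>0$ and Morse index $m>k$. It is a hyperbolic rest point of the flow. By the stable manifold theorem (see \cite{AM}), there is a $C^1$ submanifold $M_z\subset E$ of codimension $m$ that contains, for all large times, every orbit converging to $z$. For $j\in\mathbb N$, the set $M_{z,j}=(\vp^j)^{-1}(M_z)$ is again a $C^1$ submanifold of codimension $m$.

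The differential of the map $(y,v)\mapsto\gamma_v(y)$, from $(\R^k\setminus\{0\})\times X^k$ to $E$, has dense range. So this map is transversal to $M_{z,j}$, and the preimage of $M_{z,j}$ is a $C^1$ submanifold of codimension $m$. The projection of this preimage to $X^k$ is Fredholm of index $k-m<0$, and so has meagre image. Let $\mathcal V_k$ be the complement of the union of these images over all $z$ and $j$. Since $\gamma_v(0)=0$ is a rest point of zero energy, $\mathcal V_k$ has the required property.
\end{proof}

Let $\phi_j$ be eigenfunctions for $\lambda_j$, orthonormal in $E$, with $\phi_1\in\operatorname{int}_XP^+$. For $k\ge2$ and $\rho>0$ put
$$S_{k,\rho}=\{u\in E:\ \|u\|=\rho,\ \langle u,\phi_j\rangle=0\text{ for }j<k\}.$$
Every element of $S_{k,\rho}$ changes sign. By Lemma \ref{unif}(ii) with $K=\lambda_k$, there is $b_k$ independent of $n$ such that
\begin{equation}\label{upper}
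I_n(y_1\phi_1+\dots+y_k\phi_k)\le b_k-\tfrac12|y|^2\qquad\text{for }y\in\R^k.
\end{equation}

\begin{lemma}\label{crit}
Let $D\subset\R^k$ be compact and $v\in\mathcal V_k$. Suppose that $I_n\ge a>0$ on $S_{k,\rho}$ and that $\vp^t(\gamma_v(D))$ meets $S_{k,\rho}$ for every $t\ge0$. Then $I_n$ has a critical point $u_n\in X\setminus W$ of Morse index at most $k$ with $a\le I_n(u_n)\le\max_{\gamma_v(D)}I_n$.
\end{lemma}

\begin{proof}
The sets
$$D_t=\{y\in D:\ I_n(\vp^t(\gamma_v(y)))\ge a,\ \vp^t(\gamma_v(y))\notin W\}$$
are nonempty by assumption. By Lemma \ref{flow} they are compact and decrease with $t$, so they have a common point $y$. The orbit of $\gamma_v(y)$ converges in $X$ to a critical point $u_n$ in the stated energy range. As $W$ is open, $u_n\notin W$. Lemma \ref{position} bounds its index.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\

\textbf{Step 1.} {\it Solutions of the perturbed problem.} Since $f_t(x,0)<\lambda_2$, Lemma \ref{unif}(i) gives $\lambda\in(0,\lambda_2)$ and $C$ such that $G_n\le\frac\lambda2t^2+C|t|^{2^*}$ for all large $n$. Hence there are $\rho,a>0$, independent of $n$, with $I_n\ge a$ on $S_{2,\rho}$. Fix $R>\rho$ with $b_2-R^2/2<-1$, and let
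$$D=\{y\in\R^2:\ |y|\le R,\ y_2\ge0\},\qquad\Theta(u)=\big(\langle u,\phi_1\rangle,\ \|u-\langle u,\phi_1\rangle\phi_1\|-\rho\big).$$
Then $\Theta^{-1}(0)=S_{2,\rho}$, and $\Theta(y_1\phi_1+y_2\phi_2)=(y_1,y_2-\rho)$ on $D$. By \eqref{upper} we can choose $v\in\mathcal V_2$ so close to $(\phi_1,\phi_2)$ that $v_1\in P^+$ and
$$I_n\circ\gamma_v\le b_2+1\ \text{ on }D,\qquad I_n\circ\gamma_v<-1\ \text{ on }\{|y|=R\},\qquad\deg(\Theta\circ\gamma_v,\operatorname{int}D,0)=1.$$
The flow fixes the image of the circular part of $\partial D$, where the energy is negative. It keeps the image of the straight part inside $P^+\cup P^-$. Thus $\Theta\circ\vp^t\circ\gamma_v$ has no zero on $\partial D$, and its degree is $1$ for all $t\ge0$. By Lemma \ref{crit}, \eqref{Pn} has a solution $u_n\notin W$ of Morse index at most $2$ with $a\le I_n(u_n)\le b_2+1$.

\textbf{Step 2.} {\it Removing the perturbation.} By Lemma \ref{unif} and Proposition \ref{main}, $\{u_n\}$ is bounded in $E$. We claim that $M_n=\|u_n\|_\infty$ is bounded. If $N=2$, this holds because $g_n(x,u_n)$ is bounded in $L^2(\Om)$. If $N\ge3$, the Green function is at most $C|x-x'|^{2-N}$. Split the Green representation at $|x-x'|=r$, and use Lemma \ref{unif}(i) and H\"older's inequality. This gives
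$$M_n\le C\eps\big(r^2M_n^{2^*-1}+r^{-\frac{N-2}2}\|u_n\|_{2^*}^{2^*-1}\big)+C_\eps\qquad\text{for all }r>0.$$
With $r=M_n^{-2/(N-2)}$ we get $M_n\le C\eps M_n+C_\eps$, and the claim follows by taking $\eps$ small.

For large $n$ we therefore have $g_n(x,u_n)=f(x,u_n)+V_nu_n$, and $\{u_n\}$ is bounded in $W^{2,s}(\Om)$ for all $s<\infty$. A subsequence converges in $X$ to a solution $u\notin W$ of \eqref{P} with $I(u)\ge a$. By Hopf's lemma, every nonzero solution in $P^+\cup P^-$ lies in $W$. Hence $u$ changes sign. Finally, $\partial_tg_n(x,u_n)\to f_t(x,u)$ uniformly, so the bound on the Morse index passes to $u$. \qed

\section{A priori estimate for solutions of bounded Morse index}

We now prove Proposition \ref{main}, beginning with stable solutions. The test function $|\nabla u|\eta$ below is that of Sternberg and Zumbrun \cite{StZ}, and the use of $\dv(|\nabla u|\nabla u)$ comes from \cite{CFRS}. There, $\int|\Delta u||\nabla u|\eta^2$ is bounded by using the sign of $\Delta u$. Here identity \eqref{cross} takes the place of that sign.

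\begin{lemma}\label{stable}
Let $B$ be a ball, $g\in\G(B)$ and $\eta\in C_c^\infty(B)$. If $u$ is a stable solution in $B$ with $\|u\|_{H^1(B)}\le1$, then
$$\int|\nabla u|^2\eta^2\le C\|u\|_{L^q(B)}^{2/3},\qquad C=C(\Lambda,B,\eta,q).$$
\end{lemma}

\begin{proof}
The function $w=|\nabla u|$ is locally Lipschitz. Put
$$A=\big(|D^2u|^2-|\nabla w|^2\big)^{1/2},\qquad J=\int|g|\,w\eta^2<\infty.$$
Here and below, $g$, $\psi$ and their derivatives are evaluated along $u$. At a point where $w>0$, take coordinates whose last axis is parallel to $\nabla u$. Then $\nabla w\cdot\nabla u=wu_{NN}$ and $A^2\ge\sum_{i<N}u_{ii}^2$. Hence, almost everywhere,
\begin{equation}\label{rem}
\nabla w\cdot\nabla u=-gw+\mathcal R,\qquad|\mathcal R|\le\sqrt N\,wA.
\end{equation}

Test $-\Delta u_i=g_tu_i+g_{x_i}$ with $u_i\eta^2$ and sum over $i$. By \eqref{class},
\begin{equation}\label{sz}
Q(w\eta)+\int A^2\eta^2=\int w^2|\nabla\eta|^2+\int\nabla_xg\cdot\nabla u\,\eta^2\le C(1+J).
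\end{equation}
Both terms on the left are nonnegative. Lemma \ref{basic}(ii) gives $Q(\psi\eta)\le C$. Since $Q$ is positive semidefinite on $H^1_0(B)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{cs}
|Q(w\eta,\psi\eta)|\le C(1+J)^{1/2}.
\end{equation}
On the other hand,
\begin{align*}
Q(w\eta,\psi\eta)&=\int\big(\psi'\nabla w\cdot\nabla u-g_tw\psi\big)\eta^2+\int\big(\eta\nabla\eta\cdot\nabla(w\psi)+w\psi|\nabla\eta|^2\big)\\
&=\int\big(\psi'\nabla w\cdot\nabla u-g_tw\psi\big)\eta^2-\int w\psi\,\eta\Delta\eta.
\end{align*}
Inserting \eqref{rem}, we obtain
\begin{equation}\label{cross}
\int(\psi'g+\psi g_t)\,w\eta^2=-Q(w\eta,\psi\eta)+\int\psi'\mathcal R\,\eta^2-\int w\psi\,\eta\Delta\eta.
\end{equation}
By \eqref{class} the left side is at least $J-C$. By \eqref{rem}--\eqref{cs} the right side is at most $C(1+J)^{1/2}$. Therefore $J\le C$, and then $\int A^2\eta^2\le C$. Since $\dv(w\nabla u)=-2gw+\mathcal R$, it follows that
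$$\int|\dv(\eta^2w\nabla u)|\le C.$$

We may assume $s=\|u\|_{L^q(B)}>0$. Let $\vartheta(t)=\int_0^t(s+|r|)^{-q/2}dr$. As $q>2$, we have $|\vartheta|\le Cs^{1-q/2}$, and so
$$\int\frac{w^3\eta^2}{(s+|u|)^{q/2}}=-\int\vartheta(u)\dv(\eta^2w\nabla u)\le Cs^{1-q/2}.$$
By H\"older's inequality,
\[
\int w^2\eta^2\le\big(Cs^{1-q/2}\big)^{2/3}\Big(\int(s+|u|)^q\eta^2\Big)^{1/3}\le Cs^{2/3}.\qedhere
\]
\end{proof}

Now set
$$\mathcal P(u)=e(u)-\frac1N|\nabla u|^2.$$
For an autonomous equation in $\R^N$, the Pohozaev identity says that $\int\mathcal P(u)=0$. The next lemma shows that, under an index bound, this remains true locally up to a small error.

\begin{lemma}\label{local}
For every $\eps>0$ there is $C_\eps=C(\eps,N,\Lambda,k)$ with the following property. If $g\in\G(B_2)$, $u$ is a solution in $B_2$ of Morse index at most $k$, and $\zeta\in C^1_c(B_1)$ satisfies $|\nabla\zeta|\le1$, then
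$$\Big|\int\zeta\,\mathcal P(u)\Big|\le\eps\int_{B_2}|\nabla u|^2+C_\eps\int_{B_2}(1+u^2).$$
\end{lemma}

\begin{proof}
Suppose that for some $\eps$ and every $j$ the inequality fails with $C_\eps=j$, for a solution $u_j$ and a function $\zeta_j$. Let $a_j=\|u_j\|_{H^1(B_2)}$. By Lemma \ref{basic}(ii) the left side is at most $C(1+a_j^2)$. Hence $a_j\to\infty$, and $v_j=u_j/a_j\to0$ in $L^2(B_2)$. Since $\|v_j\|_{H^1(B_2)}=1$, also $v_j\to0$ in $L^q(B_2)$.

By Lemma \ref{basic}(iii) with $r=1$, for large $j$ the function $v_j$ is a solution of index at most $k$ for a nonlinearity in $\G(B_2)$. Let $\tilde G_j$ be its primitive and $\mathcal P_j=a_j^{-2}\mathcal P(u_j)$ the corresponding density. Then
\begin{equation}\label{contra}
\liminf_{j\to\infty}\Big|\int\zeta_j\mathcal P_j\Big|\ge\eps.
\end{equation}
By Lemma \ref{basic}(ii), $\mathcal P_j$ and $\nabla_x\tilde G_j(x,v_j)$ are bounded in $L^1_{\rm loc}(B_2)$. Passing to a subsequence, we may assume that $\zeta_j$ converges uniformly and that $\mathcal P_j$ converges weakly-$*$ to a signed Radon measure $\sigma$ on $B_2$. By a diagonal argument we may also assume that, in each ball $B\subset B_2$ with rational centre and radius, $v_j$ is either stable for all large $j$ or unstable for all large $j$.

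Let $Z$ be the set of points of $B_2$ that lie in no ball of the first kind. Then $Z$ has at most $k$ points, since otherwise $v_j$ would be unstable in $k+1$ disjoint balls. Lemma \ref{stable} and then Lemma \ref{basic}(ii) give
\begin{equation}\label{van}
|\nabla v_j|^2+|\tilde G_j(x,v_j)|\to0\quad\text{in }L^1_{\rm loc}(B_2\setminus Z).
\end{equation}
So $\sigma$ is supported in $Z$.

Let $z\in Z$, and let $\rho>0$ be so small that $\overline{B_\rho(z)}$ lies in $B_2$ and contains no other point of $Z$. Take $\eta\in C_c^\infty(B_\rho(z))$ with $0\le\eta\le1$ and $\eta=1$ near $z$. Apply Lemma \ref{poho} to $v_j$ with $Y=(x-z)\eta$. The terms containing $\nabla\eta$ tend to zero by \eqref{van}. Thus
$$N|\sigma(\{z\})|=\lim_{j\to\infty}\Big|N\int\eta\,\mathcal P_j\Big|\le\rho\limsup_{j\to\infty}\int_{B_\rho(z)}|\nabla_x\tilde G_j(x,v_j)|\le C\rho,$$
with $C$ independent of small $\rho$. Hence $\sigma=0$, which contradicts \eqref{contra}.
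\end{proof}

\noindent\textbf{Proof of Proposition \ref{main} and Theorem \ref{T2}.} Write $\mathcal E=\int_\Om e(u)$. Since $\int_\Om ug(x,u)=\|u\|^2$, Lemma \ref{basic}(i) and the superlinearity give
\begin{equation}\label{glob}
\int_\Om\big(|G|+|\nabla_xG|\big)(x,u)\le C(1+\|u\|^2),\qquad K\|u\|_2^2\le\|u\|^2+C_K|\Om|.
\end{equation}

\textbf{Step 1.} {\it The interior.} Take a locally finite Whitney covering of $\Om$ by balls $B^i=B_{r_i}(x_i)$, where $r_i=\kappa d(x_i)$ and $\kappa=\min\{1/4,1/\operatorname{diam}\Om\}$. Choose it so that the doubled balls $2B^i$ have bounded overlap and there is a partition of unity $\zeta_i\in C_c^1(B^i)$ with $|\nabla\zeta_i|\le C/r_i$. The scaling of Lemma \ref{basic}(iii) with $a=r=r_i$ does not change the values of $\mathcal P$. So Lemma \ref{local} gives, for every $\zeta\in C^1_c(B^i)$,
\begin{equation}\label{ball}
\Big|\int\zeta\,\mathcal P(u)\Big|\le r_i\|\nabla\zeta\|_\infty\int_{2B^i}\Big(\eps|\nabla u|^2+C_\eps\Big(1+\frac{u^2}{r_i^2}\Big)\Big).
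\end{equation}
On $2B^i$ the function $d$ is comparable with $r_i$. We take $\zeta=\zeta_i$, sum over $i$, and fix $\eps$ small. Since $\int_\Om\mathcal P(u)=\mathcal E-\|u\|^2/N$, this gives
\begin{equation}\label{s1}
\frac1{2N}\|u\|^2\le\mathcal E+C\Big(1+\int_\Om\frac{u^2}{d^2}\Big).
\end{equation}
If $\omega\in C^1_c(\Om)$, only finitely many of the functions $\omega\zeta_i$ are nonzero. Applying \eqref{ball} to them, we get for every $\eps>0$
\begin{equation}\label{s1b}
\Big|\int_\Om\omega\,\mathcal P(u)\Big|\le\eps\|u\|^2+C_{\eps,\omega}(1+\|u\|_2^2).
\end{equation}

\textbf{Step 2.} {\it The boundary layer.} Fix a smooth function $h$ on $[0,\infty)$ with bounded support, such that $h(s)=s$ on $[0,1]$ and $-1/N\le h'\le1$. For small $\delta>0$ set
$$Y=\delta\,h(d/\delta)\nabla d,\qquad\beta=h'(d/\delta).$$
Then $Y\in C^1(\overline\Om,\R^N)$ vanishes on $\partial\Om$, and $|Y|+|DY-\beta\,\nabla d\otimes\nabla d|\le C\delta$. By Lemma \ref{poho} and \eqref{glob},
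$$\Big|\int_\Om\beta\big(e(u)-(\nabla u\cdot\nabla d)^2\big)\Big|\le C\delta(1+\|u\|^2).$$
The function $\omega=1-\beta$ belongs to $C^1_c(\Om)$. Writing $\mathcal E=\int\beta e(u)+\int\omega e(u)$ and using \eqref{s1b} with $\eps=\delta$, we find
$$\mathcal E\ge\int_\Om\Big(\beta(\nabla u\cdot\nabla d)^2+\frac{1-\beta}N|\nabla u|^2\Big)-C\delta\|u\|^2-C_\delta(1+\|u\|_2^2).$$
The integrand is nonnegative because $-1/N\le\beta\le1$. Also $\beta=1$ on $\{d<\delta\}$. Therefore
\begin{equation}\label{s2}
\int_{\{d<\delta\}}(\nabla u\cdot\nabla d)^2\le\mathcal E+C\delta\|u\|^2+C_\delta(1+\|u\|_2^2).
\end{equation}

\textbf{Step 3.} {\it Conclusion.} By \eqref{s1}, Lemma \ref{hardy} and \eqref{s2},
$$\frac1{2N}\|u\|^2\le C'\mathcal E+C''\delta\|u\|^2+C_\delta(1+\|u\|_2^2),$$
where $C',C''>0$ do not depend on $\delta$. Fix $\delta$ with $C''\delta\le\frac1{8N}$, and then use \eqref{glob} with $K=8NC_\delta$. We obtain $\frac1{4N}\|u\|^2\le C'\mathcal E+C$, which proves the proposition. Theorem \ref{T2} is the case $g=f$. \qed

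\section{Multiplicity}

\subsection{Proof of Theorem \ref{T3}}
Assume first that $f$ is odd and satisfies $(f_1)$--$(f_4)$. Then $g_n$ and $\vp^t$ are odd.

\textbf{Step 1.} {\it Solutions of the perturbed problem.} Let $\rho>0$ be arbitrary. By Lemma \ref{unif}(i), every $u\in S_{k,\rho}$ satisfies
$$I_n(u)\ge\tfrac12\rho^2-C\eps\rho^{2^*}-C_\eps|\Om|^{1/2}\lambda_k^{-1/2}\rho.$$
Choose $\eps$ and then $k\ge2$, independently of $n$, so that $I_n\ge\rho^2/4$ on $S_{k,\rho}$. Fix $R>\rho$ with $b_k-R^2/2<-1$, and let $D=\{y\in\R^k:|y|\le R\}$. By \eqref{upper} there is $v\in\mathcal V_k$, close to $(\phi_1,\dots,\phi_k)$, such that
$$I_n\circ\gamma_v\le b_k+1\ \text{ on }D,\qquad I_n\circ\gamma_v<-1\ \text{ and }\ \|\gamma_v\|>\rho\ \text{ on }\partial D.$$
For $t\ge0$, the map $\vp^t\circ\gamma_v$ is odd and equals $\gamma_v$ on $\partial D$. Hence
$$U=\{y\in D:\ \|\vp^t(\gamma_v(y))\|<\rho\}$$
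is a bounded symmetric open neighbourhood of $0$ in $\R^k$, and $\|\vp^t\circ\gamma_v\|=\rho$ on $\partial U$. By the Borsuk--Ulam theorem, the $k-1$ odd functions $\langle\vp^t\circ\gamma_v,\phi_j\rangle$, $j<k$, have a common zero on $\partial U$. So $\vp^t(\gamma_v(D))$ meets $S_{k,\rho}$. By Lemma \ref{crit}, \eqref{Pn} has a solution $u_n\notin W$ of Morse index at most $k$ with $\rho^2/4\le I_n(u_n)\le b_k+1$.

\textbf{Step 2.} {\it Removing the perturbation.} Step 2 in the proof of Theorem \ref{T1} applies with $k$ in place of $2$. It yields a sign-changing solution $u$ of \eqref{P} with $I(u)\ge\rho^2/4$. Since $\rho$ is arbitrary, the first assertion follows.

\textbf{Step 3.} {\it Continuous nonlinearities.} Let $f=f(t)$ be continuous, odd and nondecreasing, and assume $(f_1)$ and $(f_2)$. Mollify $t\mapsto f(\max\{-n,\min\{t,n\}\})$ with an even kernel, so that the uniform error is at most $1/n$. The result $\tilde f_n$ is smooth, odd, nondecreasing and constant near $\pm\infty$. Use $\hat g_n=\tilde f_n+p_n$ in \eqref{Pn}.

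Parts (i) and (ii) of Lemma \ref{unif} hold as before. For (iii), take $\psi(t)=4(\sqrt{1+t^2}-1)$. Then $(\psi\hat g_n)'\ge\psi'\hat g_n\ge2|\hat g_n|-C$, and the term $V_nt$ is absorbed as before. So Step 1 is unchanged, and the solutions $u_n$ are again bounded in $E\cap L^\infty(\Om)$. Since $g_n\to f$ locally uniformly, a subsequence converges in $X$ to a solution $u\notin W$ of \eqref{P} with $I(u)\ge\rho^2/4$. If $u$ had one sign, $|u|$ would be superharmonic, and Hopf's lemma would give $u\in W$. Hence $u$ changes sign. \qed

\subsection{Failure of the Cerami condition}

\begin{proposition}\label{ex}
Let $\Om=B_1$. There is an odd $f\in C^\infty(\R)$ satisfying $(f_1)$, $(f_2)$, $f'>0$ and $f'(0)<\lambda_2$, with the following property. For every $c\in\R$ there is a sequence $\{u_j\}\subset E$ such that
$$I(u_j)\to c,\qquad(1+\|u_j\|)\|I'(u_j)\|\to0,\qquad\|u_j\|\to\infty.$$
\end{proposition}

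\begin{proof}
Let $\mu_1<\mu_2<\cdots$ be the radial Dirichlet eigenvalues, with radial eigenfunctions $w_j$ normalized by $\|w_j\|_\infty=1$. The gradient of $w_j$ does not vanish on its zero set in $\overline\Om$. So there is a smooth vector field $Y_j$ with $Y_j\cdot\nabla w_j=1$ near that set. Let $\{c_j\}$ be a sequence with $c_1=0$ that has every real number as a limit point.

We construct odd smooth functions $f_j$ with $f_j'>0$, starting from $f_1(t)=\mu_1t$, such that
$$H_j(t)=\int_0^tf_j(s)\,ds-\frac{\mu_j}2t^2+\frac{c_j}{|\Om|}$$
has compact support. Suppose $f_j$ is given, and let $J_j$ be its functional. For large $R$ and all $\xi\in E$,
$$J_j(Rw_j)=c_j-\int_\Om H_j(Rw_j),$$
$$R\,J_j'(Rw_j)\xi=-\int_\Om\xi\,Y_j\cdot\nabla\big[H_j(Rw_j)\big]=\int_\Om H_j(Rw_j)\dv(\xi Y_j).$$
Moreover, $H_j(Rw_j)\to0$ in $L^2(\Om)$ as $R\to\infty$. With $R_0=1$, we can therefore fix $R_j>R_{j-1}+1$ so that $\operatorname{supp}H_j\subset(-R_j,R_j)$, $\log R_j\ge2\mu_{j+1}$, and $u_j=R_jw_j$ satisfies
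\begin{equation}\label{cer}
\|u_j\|\ge j,\qquad|J_j(u_j)-c_j|+(1+\|u_j\|)\|J_j'(u_j)\|\le1/j.
\end{equation}

Let $f_{j+1}=f_j$ on $[0,R_j]$. On $[R_j,R_j+1]$, let $f_{j+1}(t)/t$ increase smoothly from $\mu_j$ to $\mu_{j+1}$. For $t\ge R_j+1$, let $f_{j+1}(t)=\mu_{j+1}t+\beta_j(t)$, where $\beta_j\in C_c^\infty(R_j+1,\infty)$ has $C^1$ norm less than $\mu_{j+1}-\mu_j$. The integral of such a $\beta_j$ can be prescribed arbitrarily. We choose it so that, after odd extension of $f_{j+1}$, the function $H_{j+1}$ has compact support. Then $f_{j+1}'>0$, and $\mu_j\le f_{j+1}(t)/t\le\log t$ for $t\ge R_j$.

The function $f=\lim_jf_j$ satisfies $(f_1)$, $(f_2)$, $f'>0$ and $f'(0)=\lambda_1$. It equals $f_j$ on the range of $u_j$, so \eqref{cer} holds with $I$ in place of $J_j$. Given $c$, take a subsequence along which $c_j\to c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Abbondandolo, P. Majer, Lectures on the Morse complex for infinite-dimensional manifolds, in: {\it Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology}, Springer, 2006, 1--74.

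\bibitem{AR} A. Ambrosetti, P.H. Rabinowitz, Dual variational methods in critical point theory and applications, {\it J. Funct. Anal.} 14 (1973), 349--381.

\bibitem{BL} A. Bahri, P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, {\it Comm. Pure Appl. Math.} 45 (1992), 1205--1215.

\bibitem{B} T. Bartsch, Critical point theory on partially ordered Hilbert spaces, {\it J. Funct. Anal.} 186 (2001), 117--152.

\bibitem{BW} T. Bartsch, Z.-Q. Wang, On the existence of sign changing solutions for semilinear Dirichlet problems, {\it Topol. Methods Nonlinear Anal.} 7 (1996), 115--131.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, {\it Acta Math.} 224 (2020), 187--252.

\bibitem{CM} D.G. Costa, C.A. Magalh\~aes, Variational elliptic problems which are nonquadratic at infinity, {\it Nonlinear Anal.} 23 (1994), 1401--1412.

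\bibitem{FLN} D.G. de Figueiredo, P.-L. Lions, R.D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, {\it J. Math. Pures Appl.} 61 (1982), 41--63.

\bibitem{FY} D.G. de Figueiredo, J. Yang, On a semilinear elliptic problem without (PS) condition, {\it J. Differential Equations} 187 (2003), 412--428.

\bibitem{FZ} A. Figalli, Y.R.-Y. Zhang, Uniform boundedness for finite Morse index solutions to supercritical semilinear elliptic equations, arXiv:2106.10959.

\bibitem{GLQW} C. Gui, S. Lai, G. Qin, J. Wei, Planar Gross--Pitaevskii traveling waves at every subsonic speed, arXiv:2609.08906.

\bibitem{H} A. Harrabi, Ambrosetti--Rabinowitz theorems revisited, arXiv:1310.7743.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, W. Zou, Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities, arXiv:2610.21641.

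\bibitem{J} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, {\it Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 787--809.

\bibitem{LiW} S. Li, Z.-Q. Wang, Ljusternik--Schnirelman theory in partially ordered Hilbert spaces, {\it Trans. Amer. Math. Soc.} 354 (2002), 3207--3227.

\bibitem{LS} Z.L. Liu, J. Sun, Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations, {\it J. Differential Equations} 172 (2001), 257--299.

\bibitem{LW} Z.L. Liu, Z.-Q. Wang, On the Ambrosetti--Rabinowitz superlinear condition, {\it Adv. Nonlinear Stud.} 4 (2004), 563--574.

\bibitem{LWZ} Z.L. Liu, Z.-Q. Wang, J.J. Zhang, Infinitely many sign-changing solutions for the nonlinear Schr\"odinger--Poisson system, {\it Ann. Mat. Pura Appl.} 195 (2016), 775--794.

\bibitem{LOZ} Z.S. Liu, Z.G. Ouyang, J.J. Zhang, Existence and multiplicity of sign-changing standing waves for a gauged nonlinear Schr\"odinger equation in $\R^2$, {\it Nonlinearity} 32 (2019), 3082--3111.

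\bibitem{SZ} M. Schechter, W. Zou, Superlinear problems, {\it Pacific J. Math.} 214 (2004), 145--160.

\bibitem{S} S. Smale, An infinite dimensional version of Sard's theorem, {\it Amer. J. Math.} 87 (1965), 861--866.

\bibitem{StZ} P. Sternberg, K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, {\it Arch. Rational Mech. Anal.} 141 (1998), 375--400.

\bibitem{W} Z.-Q. Wang, On a superlinear elliptic equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 43--57.

\bibitem{YT} Y. Ye, C.-L. Tang, Multiplicity of solutions for elliptic boundary value problems, {\it Electron. J. Differential Equations} 2014, No. 140, 1--13.

\end{thebibliography}

\end{document}
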